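\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
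\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\title{Exceptional subspaces of rank one locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which arithmetic hyperbolic orbifolds of exceptional type occur as totally geodesic subspaces of arithmetic orbifolds of rank one. In the real hyperbolic case this answers a question of Belolipetsky, Bogachev, Kolpakov and Slavich. The ambient orbifold has to be trialitarian, and the subspaces form two families, attached to cubic and to quartic field extensions. The second family is new.

Exceptional orbifolds never occur in a complex hyperbolic orbifold, arithmetic or not, and we characterise those which occur in quaternionic and in octonionic ones. We also show that every totally geodesic subspace of dimension at least two in a trialitarian orbifold is the fixed point set of an involution in the commensurator.
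\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be one of the hyperbolic spaces $\Hyp^n_\R$, $\Hyp^n_\CC$, $\Hyp^n_\HH$, $\Hyp^2_\OO$, and let $\Gamma$ be a lattice in its isometry group. We call $M=X/\Gamma$ a \emph{rank one orbifold}. If $U\subset X$ is totally geodesic and its stabiliser in $\Gamma$ acts on it as a lattice $\Lambda$, then $U/\Lambda$ is a \emph{totally geodesic subspace} of $M$.

Arithmetic real hyperbolic orbifolds come in three types. Those of types I and II are defined by quadratic and by skew-Hermitian forms. Each of them is commensurable with a totally geodesic subspace of a larger one, obtained by adding variables to the form. Type III consists of two exceptional families. In dimension $7$ these are the \emph{trialitarian} orbifolds. In dimension $3$ they are the arithmetic orbifolds whose invariant trace field has no subfield of index two.

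\begin{definition}
A real hyperbolic orbifold $N$ \emph{virtually immerses} in a rank one orbifold $M$ if $\dim N<\dim M$ and some orbifold commensurable with $N$ is, up to scaling, a totally geodesic subspace of $M$.
\end{definition}

Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} classified the immersions between orbifolds of types I and II, correcting and extending work of Meyer \cite{Mey}. They found in every trialitarian orbifold a $3$-dimensional subspace of type III, whose invariant trace field is a cubic extension of a totally real field. They also deduced from the vanishing theorem of Bergeron and Clozel \cite{BC} that trialitarian orbifolds do not immerse in larger arithmetic real hyperbolic orbifolds. They asked whether type III orbifolds take part in any other immersion. A general description of immersions between arithmetic locally symmetric spaces by morphisms of algebraic groups has since been given in \cite{BBS}.

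In this paper we answer that question, together with its analogue for the other rank one geometries. The first result is an obstruction, and it does not require the ambient orbifold to be arithmetic.

\begin{theorem}\label{thm:obstruction}
Let $M$ be a complex hyperbolic orbifold, or a real hyperbolic orbifold with totally real adjoint trace field. Suppose that a type III orbifold $N$ virtually immerses in $M$. Then $M$ is real hyperbolic of dimension $7$, its ambient group is trialitarian, $\dim N=3$, and the invariant trace field of $N$ has a subfield of index $3$ or $4$.
\end{theorem}

The hypothesis on the field holds for quasi-arithmetic orbifolds, and more generally for the pseudo-arithmetic orbifolds of Emery and Mila \cite{EM}. These include the Gromov--Piatetski-Shapiro manifolds.

The central result of the paper is the following classification. We write $\Cor_{L/k}A$ for the corestriction, or norm, of the algebra $A$.

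\begin{theorem}\label{thm:three}
Let $N$ be a $3$-dimensional type III orbifold with invariant trace field $L$ and invariant quaternion algebra $A$. Consider the conditions:
\begin{itemize}
\item[(a)] $L$ has a subfield $k$ of index $3$;
\item[(b)] $L$ has a subfield $k$ of index $4$ such that $\Cor_{L/k}A$ is split;
\item[(c)] $A\cong D\otimes_kL$ for a proper subfield $k\subset L$ and a quaternion algebra $D$ over $k$.
\end{itemize}
Then $N$ virtually immerses:
\begin{enumerate}
\item in an arithmetic real hyperbolic orbifold if and only if \textup{(a)} or \textup{(b)} holds;
\item in no complex hyperbolic orbifold;
\item in a quaternionic hyperbolic orbifold if and only if \textup{(a)} or \textup{(c)} holds;
\item in an octonionic hyperbolic orbifold if and only if it virtually immerses in a trialitarian orbifold with trivial Allen invariant. This is the case if \textup{(a)} and \textup{(c)} hold for the same field $k$.
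\end{enumerate}
\end{theorem}

The Allen invariant is a Brauer class over the cubic field attached to a trialitarian group, see Section~\ref{sec:reps}. Part (1) shows that \emph{every} orbifold satisfying (a) occurs in a trialitarian one, and that there is exactly one further family. The Weeks manifold belongs to the first family and the Meyerhoff manifold to the second (Section~\ref{sec:examples}).

For the other exceptional family the answer is as follows.

\begin{theorem}\label{thm:seven}
A trialitarian orbifold $N$ virtually immerses in a rank one orbifold $M$ with totally real adjoint trace field if and only if the Allen invariant of $N$ is trivial. Any such $M$ is octonionic and has the same adjoint trace field as $N$.
\end{theorem}

In particular, the non-immersion theorem of \cite{BBKS} for trialitarian orbifolds holds for a purely algebraic reason, and its proof needs no automorphic forms.

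Following \cite{BBKS}, a totally geodesic subspace is an \emph{fc-subspace} if it comes from the fixed point set of a finite subgroup of the commensurator.

\begin{theorem}\label{thm:fc}
Let $N$ be a proper totally geodesic subspace of a trialitarian orbifold $M$, with $\dim N\ge2$. Then $N$ is $3$-dimensional of type III, and it is the fc-subspace of an involution.
\end{theorem}

By \cite[Theorem 1.3]{BBKS}, a subspace of dimension at least $(n-1)/2$ in an arithmetic real hyperbolic $n$-orbifold is an fc-subspace, unless possibly it is $3$-dimensional of type III. Theorems~\ref{thm:obstruction} and~\ref{thm:fc} remove this exception. We also obtain arithmetic manifolds which, in contrast to those of types I and II, cannot be enlarged.

\begin{corollary}\label{cor:maximal}
There are closed arithmetic hyperbolic manifolds of dimensions $3$ and $7$ which virtually immerse in no complex, quaternionic or octonionic hyperbolic orbifold, and in no real hyperbolic orbifold with totally real adjoint trace field.
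\end{corollary}

The obstructions all have one source. The Galois conjugates of complex conjugation fix every totally real field, but they do not preserve the standard representation of a type III lattice.

Two limits of these results should be stated. First, we say nothing about real hyperbolic ambient orbifolds whose trace field has a complex place. Such orbifolds exist in dimension $4$ by \cite{Kol}, so Corollary~\ref{cor:maximal} falls short of producing a manifold that immerses nowhere. Second, the main open problem on trialitarian lattices, whether they have virtually positive first Betti number, is not touched here.

The method of Proposition~\ref{prop:stabiliser} is that of \cite{BBKS, BBS}, adapted to non-arithmetic lattices. The algebraic constructions have classical models. For forms of $D_4$ built from cubic and quartic algebras see \cite{All, KT} and \cite[\S43]{INV}. The tensor cube in Section~\ref{sec:quat} is the one used by Mumford \cite{Mum}, and Section~\ref{sec:oct} uses a Lie algebra version of Springer's construction \cite[\S38]{INV}. We give direct proofs, since we have to control the real places.

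\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the preliminaries. In Section~\ref{sec:stab} we describe the rational stabiliser of a subspace and prove Theorem~\ref{thm:obstruction}. Sections~\ref{sec:trial}, \ref{sec:quat} and~\ref{sec:oct} treat trialitarian, quaternionic and octonionic ambient orbifolds, respectively. Section~\ref{sec:examples} contains examples and the proof of Corollary~\ref{cor:maximal}.

\subsection*{Notation}
\begin{itemize}
\item Number fields are subfields of $\Qbar\subset\CC$, and the inclusion defines the \emph{identity place}. We put $\calG_k=\mathrm{Gal}(\Qbar/k)$.
\item Complex conjugation is denoted by $c$, and $\calT<\calG_\Q$ is the closed normal subgroup generated by $c$. It fixes every totally real field pointwise.
\item For a Lie algebra $\fg_k$ over $k$ and a real place $v$, we write $\fg_k\otimes_v\R$ for its completion. We omit $v$ at the identity place.
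\item Representations are finite-dimensional and are taken over $\Qbar$ or $\CC$.
\item For a quaternion algebra $B$, the Lie algebra of elements of reduced trace zero is $\fsl_1(B)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Vinberg's invariants}\label{sec:vinberg}
Let $\fa$ be a complex simple Lie algebra and let $\Delta<\Aut(\fa)^\circ$ be Zariski dense. By Vinberg's theorem \cite{Vin}, the field $F$ generated by the traces of $\Delta$ on $\fa$ does not change on passing to a finite-index subgroup, and $\Delta$ preserves an $F$-form $\fd$ of $\fa$. For a number field $F'\supset F$, the only $\Delta$-invariant $F'$-form of $\fa$ is $\fd\otimes_FF'$. Indeed, two such forms give two semilinear actions of $\Aut(\CC/F')$ commuting with $\Delta$, and an automorphism of $\fa$ commuting with $\Delta$ is trivial.

For a lattice acting on $X\ne\Hyp^3_\R$ we take for $\fa$ the complexified Lie algebra of isometries. Then $F$ is the \emph{adjoint trace field} and $\fd$ is the Lie algebra of the \emph{ambient group}. For $X=\Hyp^3_\R$ we take $\fa=\fsl_2(\CC)$. Then $F=L$ is the \emph{invariant trace field} and $\fd=\fsl_1(A)$, where $A$ is the \emph{invariant quaternion algebra}. In both cases we refer to $F$ and $\fd$ as the field and the Lie algebra of the orbifold.

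The algebra $\fd$ is \emph{admissible} if it is compact at all archimedean places of $F$ other than the identity. The integer points of $\Aut(\fd)$ then form a lattice \cite{BHC}, and the lattices commensurable with it are the \emph{arithmetic} ones. For an arithmetic $3$-orbifold, admissibility means that $L$ has exactly one complex place and that $A$ ramifies at all real places. All proper subfields of $L$ are then totally real \cite{MR}.

We shall use two deep results about the other geometries.
\begin{itemize}
\item A lattice acting on $\Hyp^n_\CC$, $n\ge2$, has totally real adjoint trace field \cite{BFMS, BU}.
\item A lattice acting on $\Hyp^n_\HH$, $n\ge2$, or on $\Hyp^2_\OO$ is arithmetic \cite{Cor, GS}.
\end{itemize}
In the quaternionic case the Lie algebra is the unitary algebra of a Hermitian space over a totally definite quaternion algebra. Quaternionic hyperbolic spaces will always have $n\geq 2$.

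\subsection{Galois action on representations}\label{sec:reps}
Let $\fg_k$ be a semisimple Lie algebra over $k$. An element $\sigma\in\calG_k$ acts semilinearly on $\fg_k\otimes\Qbar$ and transforms a representation $R$ into a representation ${}^\sigma\!R$. On highest weights this is an action by automorphisms of the Dynkin diagram. It commutes with restriction to subalgebras defined over $k$.

Suppose that $R$ is irreducible and ${}^\sigma\!R\cong R$ for all $\sigma$. Then the quotient $\End R$ of the enveloping algebra descends to a central simple $k$-algebra, the \emph{Tits algebra} of $R$. It is split if and only if $R$ is defined over $k$ \cite{Tits}.

A form $\fd$ of $\so_8$ over $k$ is \emph{trialitarian} if $\calG_k$ permutes transitively its three irreducible $8$-dimensional representations $R_1,R_2,R_3$. The stabiliser of $R_1$ then defines a cubic extension $K/k$. The \emph{Allen invariant} is the Brauer class over $K$ of the Tits algebra of $R_1$. It is trivial if and only if $R_1\oplus R_2\oplus R_3$ is defined over $k$. Indeed, a $K$-form of $R_1$, viewed over $k$, is a $k$-form of the sum. Conversely, a $k$-form of the sum has commutant $K$ and is a $K$-form of $R_1$.

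A \emph{trialitarian orbifold} is an arithmetic real hyperbolic $7$-orbifold with trialitarian Lie algebra. For any form with $\fd\otimes\R\cong\so(7,1)$, the element $c$ fixes the vector representation and exchanges the two half-spin representations.

\subsection{Corestriction}\label{sec:cor}
Let $E$ be an \'etale $k$-algebra of degree $d$, and let $B$ be a quaternion algebra over $E$. Regard $\fh=\fsl_1(B)$ as a Lie algebra over $k$. Then
\[
\fh\otimes\Qbar=\bigoplus_{i\in I}\fa_i,\qquad I=\mathrm{Hom}_k(E,\Qbar),\qquad\fa_i\cong\fsl_2 .
\]
Let $V_i$ be the $2$-dimensional representation of $\fa_i$, so that ${}^\sigma V_i=V_{\sigma i}$. We omit the tensor signs in products such as $V_1V_2$.

The Tits algebra of $\bigotimes_iV_i$ is the corestriction $\Cor_{E/k}B$, which has degree $2^d$. Its local invariant at a place of $k$ is the sum of the invariants of $B$ at the places above. The standard involution of $B$ induces an involution of $\Cor_{E/k}B$, which is orthogonal for even $d$ and symplectic for odd $d$. The image of $\fh$ consists of skew elements.

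\subsection{Complex conjugations}
The following lemma is the only property of type III that the obstructions require.

\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item Let $L$ be a number field with exactly one complex place, let $1,2$ denote its two non-real embeddings, and let $I_0$ be the $\calT$-orbit of $1$. Then $\calT$ induces the full symmetric group on $I_0$, and $L$ has a subfield of index $|I_0|$. Moreover, $|I_0|\ge3$ if and only if $L$ has no subfield of index two.
\item If $\fd$ is the Lie algebra of a trialitarian orbifold, then $\calT$ permutes $R_1,R_2,R_3$ transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conjugates of $c$ act on the embeddings of $L$ as transpositions. A group generated by transpositions induces the full symmetric group on each of its orbits. As $\calT$ is normal, its orbits are blocks for $\calG_\Q$, so $I_0$ corresponds to a subfield of index $|I_0|\geq 2$. Finally, a subfield of index two is totally real, hence fixed by $\calT$, which forces $|I_0|=2$.

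(2) The field $k$ of $\fd$ is totally real, so $\calT$ is a normal subgroup of $\calG_k$. The image of $\calG_k$ in $\mathfrak S_3$ is transitive and contains the transposition $c$, so it is $\mathfrak S_3$. A normal subgroup of $\mathfrak S_3$ containing a transposition is the whole group.
\end{proof}

\subsection{Real hyperbolic subspaces}\label{sec:wolf}
Let $U\subset X$ be a totally geodesic subspace of constant curvature and dimension $m\geq 2$. Let $\fs\cong\so(m,1)$ be the Lie algebra generated by the transvections of $U$, and let $\fc$ be its centraliser. Then $\fc$ is compact and acts trivially on $U$. Both the stabiliser of $U$ and the normaliser of $\fs$ have Lie algebra $\fs\oplus\fc$.

If $m=3$, we write $\fs\otimes\CC=\fa_1\oplus\fa_2$. The vector representation of $\fs$ is then $V_1V_2$.

The classification of totally geodesic submanifolds \cite{Wolf} leaves the following possibilities for $m\ge3$. Here $V$ is the standard complex representation of the Lie algebra of isometries of $X$.
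\begin{itemize}
\item[(i)] $X=\Hyp^n_\R$ or $\Hyp^n_\CC$. The restriction of $V$ to $\fs$ is the sum of the vector representation and a trivial one.
\item[(ii)] $X=\Hyp^n_\HH$ and $U$ is totally real. The restriction of $V$ is the sum of two copies of the vector representation and a trivial one.
\item[(iii)] $X=\Hyp^n_\HH$ and $U$ lies in a quaternionic line, so that $m\le4$. For $m=3$ the restriction of $V$ is the sum of $V_1\oplus V_2$ and a trivial representation.
\item[(iv)] $X=\Hyp^2_\OO$ and $U$ lies in an octonionic line. Then $\fs$ is standardly embedded in $\so(8,1)$, and the complement of $\so(8,1)$ in $\ff_{4(-20)}$ is the $16$-dimensional spin representation.
\end{itemize}

\section{Rational stabilisers}\label{sec:stab}

From now on $M=X/\Gamma$ has dimension at least $4$. We denote its field by $k$ and its Lie algebra by $\fg_k$.

\begin{prop}\label{prop:stabiliser}
Let $N=U/\Lambda$ be a real hyperbolic totally geodesic subspace of $M$ of dimension $m\geq 2$. There is a $k$-simple subalgebra $\fh_0\subset\fg_k$ such that
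\[
\fs\subset\fh_0\otimes\R\subset\fs\oplus\fc .
\]
If $N$ has field $F$ and Lie algebra $\fd$, then $\fh_0\cong\fd\otimes_FkF$, viewed as a Lie algebra over $k$. If $\fg_k$ is admissible, then $k\subset F$.
\end{prop}

\begin{proof}
We may pass to a finite-index subgroup of $\Gamma$ and assume that it preserves $\fg_k$. Let $\Sigma$ be the stabiliser of $U$ in $\Gamma$. The identity component $\mathbf S$ of its Zariski closure in $\Aut(\fg_k)$ is defined over $k$.

The real Lie algebra of $\mathbf S$ lies in $\fs\oplus\fc$, and it projects onto $\fs$ by the Borel density theorem. Since $\fs$ is simple and non-compact, it has no non-zero homomorphism to $\fc$. By the Levi decomposition, the Lie algebra of $\mathbf S$ is therefore the sum of $\fs$ and a subalgebra of $\fc$. In particular it is reductive. Let $\fh_0$ be its $k$-simple ideal for which $\fh_0\otimes\R$ contains $\fs$.

The centroid $F'$ of $\fh_0$ is a finite extension of $k$, and $\fh_0$ is absolutely simple over $F'$. The simple factors of $\fh_0\otimes_k\CC$ correspond to the $k$-embeddings of $F'$. Identify $F'$ with a subfield of $\CC$ by means of the factor $\fa_1$ if $m=3$, and of the factor $\fs\otimes\CC$ otherwise.

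The group $\Sigma^\circ=\Sigma\cap\mathbf S$ acts $F'$-linearly on $\fh_0$. On the chosen factor it acts through a finite-index subgroup of $\Lambda$. By Section~\ref{sec:vinberg} we get $F\subset F'$ and $\fh_0\cong\fd\otimes_FF'$.

Suppose that $kF\ne F'$. Then two distinct $k$-embeddings of $F'$ agree on $F$, so $\Sigma^\circ$ has the same character on two distinct simple factors. By Zariski density so does $\mathbf S$. This is impossible, because the two representations are irreducible and have different kernels. Hence $F'=kF$.

Finally, suppose that $\fg_k$ is admissible and $k\not\subset F$. Choose $\sigma\in\calG_F$ which is non-trivial on $k$, and let $v=\sigma|_k$. The restriction of $\sigma$ to $kF$ gives a simple factor of $\fh_0\otimes_v\R$. This factor is either $\fd\otimes_F\R\cong\so(m,1)$ or a complex simple Lie algebra, so it is not compact. But it is contained in the compact algebra $\fg_k\otimes_v\R$, a contradiction.
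\end{proof}

When $m=3$ and $F=L$, the simple factors $\fa_i$ of $\fh_0\otimes\Qbar$ are thus indexed by the $\calG_k$-orbit $I$ of the identity embedding of $L$. If $k$ is totally real, then $I$ contains the set $I_0$ of Lemma~\ref{lem:galois}.

The converse construction is standard.

\begin{lemma}\label{lem:construct}
Let $N$ be an arithmetic real hyperbolic orbifold with field $F$ and Lie algebra $\fd$. Let $M$ be arithmetic, with $k\subset F$ and $\dim M>\dim N$. If $\fd$, viewed over $k$, embeds in $\fg_k$, then $N$ virtually immerses in $M$.
\end{lemma}

\begin{proof}
Let $\mathbf S$ be the simply connected $k$-group with Lie algebra $\fd$. The embedding integrates to a $k$-homomorphism $\mathbf S\to\Aut(\fg_k)$, which maps some arithmetic subgroup of $\mathbf S(k)$ into $\Gamma$. By admissibility, $\fd\otimes_k\R$ is the sum of $\so(m,1)$ and a compact algebra, where $m=\dim N$. By the Karpelevich--Mostow theorem \cite{Mos}, $\mathbf S(\R)^\circ$ has a totally geodesic orbit $U\subset X$, and $U$ is a rescaled copy of $\Hyp^m_\R$. The stabiliser of $U$ in $\Gamma$ acts properly on $U$, and its image contains a lattice commensurable with that of $N$.
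\end{proof}

\subsection{Proof of Theorem~\ref{thm:obstruction}}
In both cases $k$ is totally real, so $\calT<\calG_k$. Assume first that $\fg_k$ is not trialitarian. We claim that
\begin{equation}\label{eq:stable}
{}^\sigma V\cong V\quad\text{or}\quad{}^\sigma V\cong V^*\qquad\text{for all }\sigma\in\calG_k .
\end{equation}
This is clear from the Dynkin diagram unless $X=\Hyp^7_\R$. In that case the image of $\calG_k$ in $\mathfrak S_3$ is intransitive and contains $c$. So it is generated by $c$, which fixes $V$.

Let $\dim N=3$. By case (i) of Section~\ref{sec:wolf}, each of $V$ and $V^*$ has exactly one irreducible $\fh_0$-constituent on which $\fa_1$ acts non-trivially. This constituent is $V_1V_2$: the other factors of $\fh_0$ commute with the irreducible action of $\fa_1\oplus\fa_2$, and so act trivially on it. By Lemma~\ref{lem:galois}(1), there are $3\in I_0\setminus\{1,2\}$ and $\sigma\in\calT$ with $\sigma1=1$ and $\sigma2=3$. Then ${}^\sigma V$ has the constituent $V_1V_3$, contradicting \eqref{eq:stable}.

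Let $\dim N=7$. The field $kF$ is totally real, so $\calT$ preserves the factor $\fs\otimes\CC$ of $\fh_0\otimes\CC$. By Lemma~\ref{lem:galois}(2), some $\sigma\in\calT$ carries its vector representation to a half-spin representation. Then ${}^\sigma V$ contains a half-spin representation of $\fs$, while $V$ and $V^*$ do not. This again contradicts \eqref{eq:stable}.

Hence $\fg_k$ is trialitarian. Then $X=\Hyp^7_\R$ and $\dim N=3$. Since $\fg_k$ has absolute rank $4$, we have $3\le|I_0|\le|I|\le4$. The last assertion of the theorem follows from Lemma~\ref{lem:galois}(1). \qed

\medskip
This also proves part (2) of Theorem~\ref{thm:three}.

\section{Trialitarian ambient orbifolds}\label{sec:trial}

\subsection{Four commuting factors}
Call a subalgebra $\fsl_2$ of a simple Lie algebra \emph{long} if it has Dynkin index one, that is, if it belongs to a long root. The index is a ratio of Killing forms, so it is preserved by the Galois action.

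\begin{lemma}\label{lem:four}
Let $N$ be a $3$-dimensional real hyperbolic subspace of $M$. Assume that $X=\Hyp^7_\R$, or that $X=\Hyp^2_\OO$ and $|I|\ge3$. Let $\fh$ be the sum of $\fh_0$ and its centraliser in $\fg_k$. Then $\fh\otimes\R=\fs\oplus\so(4)$, standardly embedded in $\so(7,1)$ or in $\so(8,1)$, respectively. In particular, $\fh\otimes\Qbar=\fa_1\oplus\dots\oplus\fa_4$.
\end{lemma}

\begin{proof}
In the first case $\fc=\so(4)$. In the second case $\fc=\so(5)$, since $\fs$ has no invariant vectors in the spin representation. In both cases $\fa_1$ is long, and the long roots of $\fc$ are long in the ambient algebra.

All factors $\fa_i$, $i\in I$, are Galois conjugate to $\fa_1$. So those with $i\neq1,2$ are commuting long subalgebras of $\fc\otimes\CC$. The long subalgebras of $\so_4$ are its two ideals. The centraliser of a long subalgebra of $\so_5$ is another long subalgebra, and together they form a standard $\so_4$. Hence $|I|\le4$, and in every case $\fh\otimes\R$ is as stated.
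\end{proof}

In $\so_8$ we have the following decompositions under $\fa_1\oplus\dots\oplus\fa_4$:
\begin{equation}\label{eq:d4}
\so_8=(\fa_1\oplus\dots\oplus\fa_4)\oplus V_1V_2V_3V_4,
\end{equation}
\begin{equation}\label{eq:eights}
\{R_1,R_2,R_3\}=\{V_1V_4\oplus V_2V_3,\ \ V_2V_4\oplus V_1V_3,\ \ V_3V_4\oplus V_1V_2\}.
\end{equation}
Thus the three representations correspond to the three partitions of $\{1,2,3,4\}$ into pairs.

\subsection{Proof of Theorem~\ref{thm:fc}}
Let $m=\dim N$, so that $2\le m\le6$. Suppose that $m\ne3$. Then $\fs\otimes\CC$ is a simple factor of $\fh_0\otimes\CC$.

Every simple factor of $\fh_0\otimes\CC$ has a non-zero invariant vector in the vector representation $V$. Indeed, $\fs$ annihilates the orthogonal complement of the span of $U$, and $\fc$ annihilates the span itself. On the other hand, a half-spin representation of $\so_8$ restricts to a sum of spin representations of $\so_{m+1}$, so it has no $\fs$-invariant vectors. Choose $\sigma\in\calG_k$ such that ${}^\sigma V$ is a half-spin representation. Then the factor $\sigma^{-1}(\fs\otimes\Qbar)$ has no invariant vectors in $V$, a contradiction.

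Hence $m=3$. The orbifold $N$ is arithmetic by \cite{BBKS}, where it is shown that subspaces of arithmetic orbifolds are arithmetic. Let $\fh$ be as in Lemma~\ref{lem:four}. The group $\calG_k$ permutes the four factors of $\fh$, and $c$ acts as the transposition $(1\,2)$.

By \eqref{eq:eights}, $\calG_k$ is transitive on the three partitions, so its image in $\mathfrak S_4$ has order divisible by $3$. A subgroup with these two properties is either $\mathfrak S_4$ or the stabiliser of a point. In both cases some conjugate of $c$ in $\calG_k$ moves $1$ outside $\{1,2\}$. Therefore $|I_0|\ge3$, and $N$ is of type III by Lemma~\ref{lem:galois}(1).

Let $\theta$ act as $1$ on $\fh$ and as $-1$ on its orthogonal complement for the Killing form. This map is defined over $k$. Over $\R$ it is conjugation by the reflection in $U$. Thus that reflection lies in $\Aut(\fg_k)$ and commensurates $\Gamma$. \qed

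\subsection{Construction of trialitarian orbifolds}

\begin{prop}\label{prop:d4}
Let $k$ be totally real, $E$ an \'etale $k$-algebra of degree $4$, and $B$ a quaternion algebra over $E$. Assume that:
\begin{itemize}
\item $E$ has exactly one complex place, and it lies above the identity place of $k$;
\item $B$ ramifies at all real places of $E$;
\item $\Cor_{E/k}B$ is split.
\end{itemize}
Then $\fh=\fsl_1(B)$ embeds in an admissible $k$-form of $\so(7,1)$.
\end{prop}

\begin{proof}
By Section~\ref{sec:cor}, the representation $V_1V_2V_3V_4$ has a $k$-form $\fm$. It carries a non-degenerate invariant symmetric bilinear form $\beta$, unique up to a scalar. Let $\kappa$ be the Killing form of $\fh$.

For $\lambda\in k^\times$, define a skew bracket on $\fg_\lambda=\fh\oplus\fm$ as follows. It extends the bracket of $\fh$ and the action of $\fh$ on $\fm$. For $x,y\in\fm$, the element $[x,y]\in\fh$ is determined by
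\begin{equation}\label{eq:bracket}
\kappa([x,y],h)=\lambda\,\beta(hx,y)\qquad\text{for all }h\in\fh .
\end{equation}
Rescaling $\fm$ multiplies $\lambda$ by a square.

Compare this with \eqref{eq:d4}. The four factors are long, so the Killing form of $\so_8$ restricts on their sum to a positive multiple of $\kappa$. On the second summand it restricts to a multiple of $\beta$. By invariance of the Killing form, the bracket of $\so_8$ has the shape \eqref{eq:bracket}. Hence $\fg_\lambda\otimes\Qbar\cong\so_8$ for every $\lambda$. In particular, $\fg_\lambda$ is a Lie algebra.

At the identity place we have $\fh\otimes\R\cong\so(3,1)\oplus\so(4)$, and at any other place $\fh\otimes_v\R\cong\so(4)\oplus\so(4)$. Apply the same comparison to the real pairs
\[
\so(7,1)\supset\so(3,1)\oplus\so(4),\qquad\so(8)\supset\so(4)\oplus\so(4).
\]
A real form of an irreducible complex representation is unique up to isomorphism. So for each place $v$ there is a sign of $v(\lambda)$ for which $\fg_\lambda\otimes_v\R$ is the required real form. By weak approximation, some $\lambda\in k^\times$ has all these signs.
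\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}(1)}\label{sec:proof1}
Suppose that $N$ virtually immerses in an arithmetic real hyperbolic orbifold $M$. By Theorem~\ref{thm:obstruction}, $M$ is trialitarian. By Proposition~\ref{prop:stabiliser}, we have $k\subset L$ and $\fh_0\cong\fsl_1(A)$. Moreover $[L:k]=|I|$ is $3$ or $4$.

If $[L:k]=3$, then (a) holds. If $[L:k]=4$, then by \eqref{eq:d4} the orthogonal complement of $\fh_0$ in $\fg_k$ is a $k$-form of $V_1V_2V_3V_4$. Hence $\Cor_{L/k}A$ is split, and (b) holds.

Conversely, if (b) holds, apply Proposition~\ref{prop:d4} to $E=L$ and $B=A$.

If (a) holds, note that $\Cor_{L/k}A$ has order at most two in the Brauer group of the number field $k$. So it is equivalent to a quaternion algebra $Q$. Above each real place of $k$ there are either one or three real places of $L$, and $A$ ramifies at all of them. Therefore $Q$ is totally definite. Apply Proposition~\ref{prop:d4} to $E=L\times k$ and $B=A\times Q$.

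In both cases Lemma~\ref{lem:construct} gives a virtual immersion of $N$ in an arithmetic $7$-orbifold. That orbifold is trialitarian by Theorem~\ref{thm:obstruction}. \qed

\begin{lemma}\label{lem:allen}
In case \textup{(a)}, the trialitarian orbifold just constructed has cubic field $K\cong L$. Its Allen invariant is the class of $A\otimes_kQ$.
\end{lemma}

\begin{proof}
Number the factors so that $\fa_4$ comes from $Q$ and $\fa_1$ from the identity embedding of $L$. By \eqref{eq:eights}, the stabiliser of $R_1=V_1V_4\oplus V_2V_3$ in $\calG_k$ is $\calG_L$. This group preserves both summands.

Let $C$ be the Tits algebra of $R_1$ over $L$. The projection to $V_1V_4$ lies in the subalgebra generated by $\fh$ and is $\calG_L$-invariant, so it is an idempotent $e\in C$. The algebra $eCe$ is Brauer equivalent to $C$. It is the Tits algebra of $V_1V_4$, which is $A\otimes_kQ$.
\end{proof}

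\section{Quaternionic ambient orbifolds}\label{sec:quat}

We now prove Theorem~\ref{thm:three}(3).

\subsection{Necessity}
Let $N$ virtually immerse in a quaternionic orbifold $M$. As $M$ is arithmetic, $k\subset L$ and $\fh_0\cong\fsl_1(A)$. The field $k$ is totally real, so it is a proper subfield. The Dynkin diagram has no symmetries, so ${}^\sigma V\cong V$ for all $\sigma\in\calG_k$. We consider cases (ii) and (iii) of Section~\ref{sec:wolf} in turn.

In case (ii), the sum of the $\fh_0$-constituents of $V$ on which $\fa_1$ acts non-trivially is $V_1V_2\otimes P$. Here $P$ is a $2$-dimensional representation of the remaining factors. Thus $\fa_2$ acts non-trivially on each of these constituents.

By Lemma~\ref{lem:galois}(1), every $j\in I_0\setminus\{1,2\}$ is the image of $2$ under an element of $\calT$ fixing $1$. Hence each such $\fa_j$ acts non-trivially on $P$. Two commuting copies of $\fsl_2$ cannot both act non-trivially on a $2$-dimensional space. Therefore $|I_0|=3$, and (a) holds.

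In case (iii), the only constituent on which $\fa_1$ acts non-trivially is $V_1$. By Galois symmetry, $V$ is the sum of $\bigoplus_{i\in I}V_i$ and a trivial representation of $\fh_0$.

Write $\fg_k$ as the unitary algebra of a right Hermitian space $W$ over a quaternion algebra $D$, and put $W_0=\fh_0W$. As $W\otimes_k\Qbar\cong V\oplus V$, we have
\[
W_0\otimes_k\Qbar\cong\bigoplus_{i\in I}(V_i\oplus V_i).
\]
So the associative $k$-algebra generated by $\fh_0$ in $\End_k(W_0)$ is $A$, and $\dim_LW_0=4$. The actions of $A$ and $D$ commute. Thus the central simple $L$-algebra $A\otimes_kD^{\mathrm{op}}$, which has degree $4$, has a module of dimension $4$. It is therefore split, which means that $A\cong D\otimes_kL$. Hence (c) holds.

\subsection{Sufficiency}
Assume (a). Let $\fg_k$ be the Lie algebra of skew elements of $\Cor_{L/k}A$ for its symplectic involution. It contains $\fsl_1(A)$.

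At a non-identity place of $k$, the algebra with involution is the tensor cube of Hamilton's quaternions $\HH$ with their conjugation. This involution is positive, so $\fg_k$ is compact there. At the identity place the algebra is
\[
\Cor_{\CC/\R}M_2(\CC)\otimes_\R\HH .
\]
The first factor is the endomorphism algebra of the space of Hermitian $2\times2$ matrices. Its involution is adjoint to the determinant, which is a Lorentzian form. Hence $\fg_k\otimes\R\cong\fsp(3,1)$. By Lemma~\ref{lem:construct}, $N$ virtually immerses in a quotient of $\Hyp^3_\HH$.

Assume (c), and put $d=[L:k]\ge3$. Every real place of $k$ lies below a real place of $L$, so $D$ is totally definite. Regard $W=D\otimes_kL$ as a right $D$-space of dimension $d$, with the Hermitian form
\[
h(x,y)=(\mathrm{id}_D\otimes\Tr_{L/k})(\bar xy).
\]
Here the bar is the standard involution of $A=D\otimes_kL$. Left multiplication by an element of $\fsl_1(A)$ is $D$-linear and skew for $h$.

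Each real place of $L$ contributes a positive line to $h$. The complex place contributes a plane of signature $(1,1)$. So $h$ has signature $(d-1,1)$ at the identity place and is definite at all other places. By Lemma~\ref{lem:construct}, $N$ virtually immerses in a quotient of $\Hyp^{d-1}_\HH$. \qed

\section{Octonionic ambient orbifolds}\label{sec:oct}

Recall that $\ff_4=\so_8\oplus R_1\oplus R_2\oplus R_3$ as a representation of $\so_8$.

\begin{prop}\label{prop:f4}
Let $\fd$ be an admissible trialitarian $k$-form of $\so(7,1)$ with trivial Allen invariant. Then $\fd$ embeds in an admissible $k$-form of $\ff_{4(-20)}$.
\end{prop}

\begin{proof}
Let $\fm$ be a $k$-form of $R_1\oplus R_2\oplus R_3$. Its commutant is the cubic field $K$. Fix a non-degenerate invariant symmetric bilinear form $\beta$ on $\fm$. Every invariant symmetric form is then $\beta_\lambda(x,y)=\beta(\lambda x,y)$ for some $\lambda\in K$.

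The centre of $\mathrm{Spin}_8$ acts non-trivially on all summands of $\bigwedge^3(R_1\oplus R_2\oplus R_3)$ except $R_1\otimes R_2\otimes R_3$, and that summand has a single invariant line. So the invariant alternating trilinear forms on $\fm$ are the multiples of one form $T$.

Let $\kappa$ be the Killing form of $\fd$. For $\lambda\in K^\times$ and $\mu\in k^\times$, define a skew bracket on $\ff(\lambda,\mu)=\fd\oplus\fm$. It extends the bracket of $\fd$ and its action on $\fm$. For $x,y\in\fm$, the two components of $[x,y]$ are given by
\[
\kappa([x,y]_\fd,h)=\beta_\lambda(hx,y),\qquad\beta_\lambda([x,y]_\fm,z)=\mu\,T(x,y,z).
\]
The same formulas make sense over any extension of $k$. Over $\Qbar$, the parameter $\lambda$ is a triple $(\lambda_1,\lambda_2,\lambda_3)$.

By invariance of its Killing form, $\ff_4$ has this shape for some parameters over $\Qbar$. Rescaling $R_i$ by $t_i$ replaces $\lambda_i$ by $t_i^2\lambda_i$ and $\mu$ by $t_1t_2t_3\mu$. Hence there is a constant $a\in\Qbar^\times$ such that $\ff(\lambda,\mu)\otimes\Qbar\cong\ff_4$ whenever
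\begin{equation}\label{eq:jacobi}
\mu^2=a\,\lambda_1\lambda_2\lambda_3 .
\end{equation}

Consider the Jacobi identity for $x,y\in R_1$ and $z\in R_2$. The term $[[x,y],z]$ does not depend on $\mu$ and is not identically zero. The other two terms are proportional to $\mu^2$. So for given $\lambda$ there is only one value of $\mu^2$ for which the identity holds. Taking $\lambda=1$, we see that $a$ is $\calG_k$-invariant, that is, $a\in k$.

For $\nu\in K^\times$ put
\[
\lambda=a\,N_{K/k}(\nu)\,\nu^{-1},\qquad\mu=a^2N_{K/k}(\nu).
\]
These parameters satisfy \eqref{eq:jacobi}. Thus $\ff=\ff(\lambda,\mu)$ is a $k$-form of $\ff_4$ containing $\fd$, and $\kappa\oplus\beta_\lambda$ is proportional to its Killing form.

Let $v$ be a non-identity place. Then $\fd\otimes_v\R=\so(8)$ and $K\otimes_v\R=\R^3$. The compact real form of $\ff_4$ contains $\so(8)$, so it is given by real parameters. By \eqref{eq:jacobi}, these satisfy $v(a)\lambda_1\lambda_2\lambda_3>0$. Any real solution of \eqref{eq:jacobi} in which the $\lambda_i$ have the same signs gives a definite Killing form, and hence the compact algebra.

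The signs of our $\lambda=v(a)(\nu_2\nu_3,\nu_1\nu_3,\nu_1\nu_2)$ can be any triple subject to the inequality above. By weak approximation we can therefore choose $\nu$ so that $\ff$ is compact at all non-identity places.

At the identity place, $\ff\otimes\R$ contains $\so(7,1)$, so it is not compact. It is not split either. Indeed, the maximal compact subalgebra $\fsp(3)\oplus\fsp(1)$ of the split form does not contain $\so(7)$, because $\so(7)$ and $\fsp(3)$ are non-isomorphic simple algebras of the same dimension. The only remaining real form is $\ff_{4(-20)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seven}}
Let $N$ have field $F$ and Lie algebra $\fd$. If the Allen invariant is trivial, then $N$ virtually immerses in an octonionic orbifold by Proposition~\ref{prop:f4} and Lemma~\ref{lem:construct}.

Conversely, let $N$ virtually immerse in $M$, where $k$ is totally real. By Theorem~\ref{thm:obstruction}, $M$ is neither real nor complex hyperbolic.

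Suppose that $M$ is quaternionic. Then we are in case (ii) of Section~\ref{sec:wolf}. The representation $V$ is $\calG_k$-stable, and it contains the vector representation of $\fs$ but no half-spin representation. This contradicts Lemma~\ref{lem:galois}(2), exactly as in the proof of Theorem~\ref{thm:obstruction}.

So $M$ is octonionic, and hence arithmetic. By Proposition~\ref{prop:stabiliser}, $k\subset F$ and $\fh_0\cong\fd$. The absolute rank of $\fh_0$ is $4[F:k]$ and that of $\fg_k$ is $4$, so $F=k$. The orthogonal complement of $\fh_0$ in $\fg_k$ is a $k$-form of $R_1\oplus R_2\oplus R_3$. Thus the Allen invariant is trivial. \qed

\subsection{Proof of Theorem~\ref{thm:three}(4)}
Let $N$ virtually immerse in an octonionic orbifold $M$. Then $k\subset L$, $\fh_0\cong\fsl_1(A)$ and $|I|\ge3$. Take $\fh\subset\fg_k$ as in Lemma~\ref{lem:four}. By \eqref{eq:d4} and \eqref{eq:eights},
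\[
\fg_k\otimes\Qbar=(\fh\otimes\Qbar)\oplus V_1V_2V_3V_4\oplus\bigoplus_{i<j}V_iV_j .
\]
The sum of the first two terms is $\calG_k$-stable. It is therefore spanned by a $k$-subalgebra $\fd$, and $\fd\otimes\R$ is the standard $\so(7,1)$ containing $\fs\oplus\so(4)$. The algebra $\fd$ is admissible because $\fg_k$ is.

By Lemma~\ref{lem:construct}, $N$ virtually immerses in an arithmetic $7$-orbifold with Lie algebra $\fd$. This orbifold is trialitarian by Theorem~\ref{thm:obstruction}. Its Allen invariant is trivial, since the complement of $\fd$ in $\fg_k$ is defined over $k$.

Conversely, let $N$ virtually immerse in a trialitarian orbifold with Lie algebra $\fd$ and trivial Allen invariant. Then $\fsl_1(A)$ embeds in $\fd$ by Proposition~\ref{prop:stabiliser}. So it embeds in an admissible form of $\ff_{4(-20)}$ by Proposition~\ref{prop:f4}, and Lemma~\ref{lem:construct} applies.

Finally, suppose that $[L:k]=3$ and $A\cong D\otimes_kL$. Then $\Cor_{L/k}A$ has class $3[D]=[D]$, so $Q\cong D$ in Section~\ref{sec:proof1}. By Lemma~\ref{lem:allen}, the Allen invariant of the orbifold constructed there is $2[A]=0$. \qed

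\section{Examples}\label{sec:examples}

\subsection{The Weeks manifold}
This manifold is arithmetic, and its invariant trace field is $L=\Q(t)$ with $t^3-t+1=0$. The algebra $A$ ramifies at the real place and at the prime of norm $5$ \cite{CFJR}. So (a) holds with $k=\Q$.

The other prime above $5$ has degree two. Hence $A\cong D\otimes_\Q L$, where $D$ is the rational quaternion algebra ramified at $5$ and $\infty$, and (c) holds as well. The Weeks manifold therefore virtually immerses in arithmetic quotients of $\Hyp^7_\R$, $\Hyp^2_\HH$, $\Hyp^3_\HH$ and $\Hyp^2_\OO$, all defined over $\Q$.

\subsection{The Meyerhoff manifold}
Here $L=\Q(t)$ with $t^4-t-1=0$, and $A$ ramifies only at the two real places \cite{Chi}. The field has discriminant $-283$ and no quadratic subfield, so the manifold is of type III and does not satisfy (a). All local invariants of $\Cor_{L/\Q}A$ vanish, so (b) holds. Thus the Meyerhoff manifold virtually immerses in a trialitarian orbifold defined over $\Q$, although it is not among the subspaces found in \cite{BBKS}.

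The prime $2$ is inert in $L$, so $A\cong(-1,-1)_\Q\otimes L$. The manifold therefore also virtually immerses in a quotient of $\Hyp^3_\HH$.

\subsection{Proof of Corollary~\ref{cor:maximal}}
Let $d\geq 3$ be a prime, and let $L$ be a field of degree $d$ with exactly one complex place. Choose a rational prime $p$ which splits completely in $L$. Let $A$ be the quaternion algebra ramified at the $d-2$ real places and at exactly one prime above $p$. It exists because the number of these places is even.

The algebra $A$ is not defined over $\Q$, since an algebra of the form $D\otimes_\Q L$ ramifies at all or at none of the primes above $p$. The only proper subfield of $L$ is $\Q$, so (c) fails. The corresponding arithmetic $3$-manifolds are closed and of type III.

If $d\ge5$, then $L$ has no subfield of index $3$ or $4$. By Theorems~\ref{thm:obstruction} and~\ref{thm:three}, these $3$-manifolds have the required property.

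If $d=3$, the construction of Section~\ref{sec:proof1} gives a trialitarian orbifold. Its Allen invariant is non-trivial by Lemma~\ref{lem:allen}, because $A\not\cong Q\otimes_\Q L$. Trialitarian orbifolds are compact \cite{BBKS}, and by Theorem~\ref{thm:seven} any finite manifold cover of this one has the required property. \qed

\end{document}
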